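\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\acm}{\overline{\mathrm{ac}}_m}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title{A formula for Lipschitz extensions\\ of definable $p$-adic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a finite extension of $\Qp$, and let $X\subset K$ and $Y\subset K^r$. Kuijpers showed that a semi-algebraic or subanalytic function $X\times Y\to K^s$ which is $\lambda$-Lipschitz in the first variable has an extension to $K\times Y$ with the same properties. We give a short proof that uses neither cell decomposition nor gluing. A single formula, obtained from a description of the closure of $X$ by polynomials, defines a $1$-Lipschitz retraction of $K$ onto that closure.
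\end{abstract}

\section{Introduction}

Kirszbraun's theorem of 1934 says that a Lipschitz function from a subset of $\R^r$ to $\R^s$ can be extended to $\R^r$ without increasing its Lipschitz constant (see \cite{kirszbraun}). Bhaskaran obtained a non-Archimedean analogue in 1983, using Zorn's Lemma (see \cite{bhaskaran}), and Aschenbrenner and Fischer later showed that the real theorem holds within the class of definable functions (see \cite{af}). In 2014, Kuijpers proved the first definable $p$-adic version: if $K$ is a finite extension of $\Qp$ and $X\subset K$, then a definable family of $\lambda$-Lipschitz functions on $X$ extends to a definable family of $\lambda$-Lipschitz functions on $K$ (see \cite{kuijpers}). Here \emph{definable} stands for semi-algebraic or subanalytic.

Kuijpers approximates the function by fractional monomials on cells, extends it from each cell according to the exponent of the monomial, and glues the extensions. In 2015, Cluckers and Martin proved the theorem in any number of variables, by composing the function with a definable $1$-Lipschitz retraction onto the closure of its domain (see \cite{cm}). Their argument in one variable \cite[Section 3.1]{cm} is the simplest earlier proof that we know. It reduces to a single cell by cell decomposition and a gluing lemma, removes the condition on the angular component by one retraction and the congruence condition by another, and then treats four types of boundary conditions. A related theorem in equicharacteristic zero, also proved by decomposing and gluing, is due to Nowak (see \cite{nowak}).

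In this paper we write down the retraction onto a closed definable set $X\subset K$ in one step, without cutting $X$ into pieces. For each root of the polynomials that describe $X$, we mark a nearest point \emph{of $X$}. A point $x\notin X$ is then sent to
\[c+u(x-c),\]
where $c$ is a marked point closest to $x$ and $u$ is taken from a fixed finite set. Because the marked points lie in $X$, both $c$ and the direction in which $x$ is sent can be read off from the distances between $x$ and the points of $X$. This makes gluing unnecessary, and no congruence or boundary conditions appear. The only structure theorem we need is that a definable subset of $K$ is described by polynomials without quantifiers.

Several ingredients come from earlier work. The reduction to a retraction is that of Cluckers and Martin. Correcting an angular component by one of finitely many units is a device from \cite[Remark 15]{kuijpers}, also used in \cite{cm}. Choosing among (almost) nearest points by means of a fixed order is a known way to build retractions of ultrametric spaces when definability is not required (see \cite[Theorem 2.9]{bdhm}). Our contribution is the placement of the marked points inside $X$ and the resulting global formula.

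\section{Preliminary notions and facts}

Throughout, $K$ is a finite extension of $\Qp$, with valuation $\ord:K^\times\to\Z$, valuation ring $\OK$, uniformizer $\pi_K$, and a residue field of $q$ elements. The norm $\abs{x}=q^{-\ord(x)}$ extends uniquely to an algebraic closure of $K$, and $K^s$ carries the maximum norm. A function $f:X\times Y\to K^s$ is \emph{$\lambda$-Lipschitz in the first variable} if each $f_y=f(\cdot,y)$ satisfies $\abs{f_y(x)-f_y(x')}\leq\lambda\abs{x-x'}$ for all $x,x'\in X$. A \emph{retraction} onto $X\subset K$ is a map $K\to X$ that is the identity on $X$. We write $\dist(x,X)=\inf_{a\in X}\abs{x-a}$. If $X$ is closed and nonempty, this infimum is attained, even for $x$ in the algebraic closure, since closed bounded subsets of $K$ are compact.

We fix either the semi-algebraic structure on $K$ (the field, with predicates $P_n$ for the nonzero $n$-th powers) or the subanalytic structure (which adds the restricted analytic functions). \emph{Definable} means definable with parameters in that structure. Recall that the relation $\abs{x}\leq\abs{y}$ is semi-algebraic.

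For $m\geq1$, the angular component $\acm:K\to\OK/(\pi_K^m)$ is the multiplicative map with $\acm(0)=0$ and $\acm(x)=x\pi_K^{-\ord(x)}\bmod\pi_K^m$ for $x\neq0$. It has finitely many fibers. They are semi-algebraic, because its kernel has finite index in $K^\times$ and is therefore a finite union of cosets of some $P_n$. By definition, if $\abs{t}=\abs{t'}=R>0$, then
\begin{equation}\label{eq_ac}
\acm(t)=\acm(t')\quad\Longleftrightarrow\quad\abs{t-t'}\leq q^{-m}R.
\end{equation}

In the semi-algebraic case, the following classical result is the quantifier elimination of Macintyre \cite{mac} and Prestel--Roquette \cite{pr}. The subanalytic case is due to Denef and van den Dries \cite[3.32]{dvdd} (see \cite[3.31]{dvdd} and \cite[Section 1]{cluckers} for finite extensions of $\Qp$).

\begin{theorem}\label{thm_qe}
Every definable subset of $K$ is a finite Boolean combination of sets $\{x\mid h(x)=0\}$ and $\{x\mid h(x)\in P_n\}$, with $h\in K[x]$ nonzero and $n\geq1$.
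\end{theorem}

We use it through the next lemma. In the terminology of \cite{chrv}, the lemma says that $X$ is prepared by a finite set, and factoring the polynomials is the standard way to see this. What matters for us is that the finite set can be taken inside $X$.

\begin{lemma}\label{lemma_points}
Let $X\subset K$ be nonempty, closed and definable. There exist $c_1,\ldots,c_k\in X$, with $k\geq1$, and an integer $m\geq1$ such that for all $a\in X$ and $b\in K$,
\begin{equation}\label{eq_points}
\abs{b-a}\leq q^{-m}\min_i\abs{a-c_i}\quad\Longrightarrow\quad b\in X.
\end{equation}
\end{lemma}

\begin{proof}
Describe $X$ as in Theorem \ref{thm_qe}. Take $m>2\,\ord(n)$ for all $n$ that occur, so that $1+\pi_K^m\OK\subset P_n$ by Hensel's Lemma. Let $\alpha_1,\ldots,\alpha_k$ be a nonempty list in the algebraic closure of $K$ that contains all roots of the polynomials that occur, and let $c_i$ be a point of $X$ nearest to $\alpha_i$. For $a\in X$ we then have
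\[\abs{a-c_i}\leq\max\{\abs{a-\alpha_i},\abs{c_i-\alpha_i}\}=\abs{a-\alpha_i}.\]
So if $b\neq a$ satisfies the inequality in \eqref{eq_points}, then $0<\abs{b-a}\leq q^{-m}\abs{a-\alpha_i}$ for all $i$. Each polynomial $h$ in the description therefore satisfies $h(a)\neq0$ and
\[\frac{h(b)}{h(a)}=\prod_{\alpha}\Bigl(1+\frac{b-a}{a-\alpha}\Bigr)\in1+\pi_K^m\OK,\]
where $\alpha$ runs over the roots of $h$, with multiplicity. Hence $a$ and $b$ satisfy the same conditions in the description of $X$, and $b\in X$.
\end{proof}

\section{Construction of Lipschitz extensions}

Our goal is the following result, which is the main theorem of \cite{kuijpers}.

\begin{theorem}\label{thm_main}
Suppose that $X\subset K$, $Y\subset K^r$ and $f:X\times Y\to K^s$ are definable, and that $f$ is $\lambda$-Lipschitz in the first variable. Then there is a definable extension $\tilde f:K\times Y\to K^s$ of $f$ which is $\lambda$-Lipschitz in the first variable.
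\end{theorem}

We first construct the retraction (Theorem \ref{thm_retraction}, the one-variable case of the retraction theorem of \cite{cm}), and then obtain Theorem \ref{thm_main} by composition.

\begin{theorem}\label{thm_retraction}
For every nonempty, closed and definable set $X\subset K$ there is a definable $1$-Lipschitz retraction $\rho:K\to X$.
\end{theorem}

\begin{proof}
Take $c_1,\ldots,c_k$ and $m$ from Lemma \ref{lemma_points}. Order the finite set $\acm(K)$ linearly, with $0$ as least element, and fix a set $U\subset\OK^\times\cup\{0\}$ that $\acm$ maps bijectively onto $\acm(K)$. For $x\in X$ put $\rho(x)=x$. For $x\notin X$, let
\begin{itemize}
\item $c$ be the first of $c_1,\ldots,c_k$ at minimal distance from $x$, and $R=\abs{x-c}>0$;
\item $\theta$ be the least value of $\acm(a-c)$, where $a$ runs over the points of $X$ nearest to $x$;
\item $u$ be the unique element of $U$ with $\acm(u)\,\acm(x-c)=\theta$;
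\end{itemize}
and put
\[\rho(x)=c+u(x-c).\]
Each of $c$, $\theta$ and $u$ takes finitely many values, selected by first-order conditions on $x$. So $\rho$ is definable.

We claim that for all $x\in K$,
\begin{equation}\label{eq_nearest}
\rho(x)\in X\quad\text{and}\quad\abs{x-\rho(x)}=\dist(x,X).
\end{equation}
We may assume that $x\notin X$. Let $a$ be a point of $X$ nearest to $x$ with $\acm(a-c)=\theta$. If $\theta=0$, then $\rho(x)=c=a$. If $\theta\neq0$, then $c\in X$ is not a nearest point, by minimality of $\theta$. Thus $\abs{x-a}<R\leq\abs{x-c_i}$, and hence $\abs{a-c_i}=\abs{x-c_i}$, for all $i$. By \eqref{eq_points}, the ball
\[B=\{b\in K\mid\abs{b-a}\leq q^{-m}R\}\]
lies in $X$. Both $a-c$ and $\rho(x)-c$ have norm $R$ and angular component $\theta$, so $\rho(x)\in B$ by \eqref{eq_ac}. Since $x\notin B$, we get $\abs{x-\rho(x)}=\abs{x-a}$, which proves \eqref{eq_nearest}.

Now let $x,x'\in K$, say with $\dist(x',X)\leq\dist(x,X)$.
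\begin{description}
\item[Case 1: $\abs{x-x'}\geq\dist(x,X)$.] By \eqref{eq_nearest},
\[\abs{\rho(x)-\rho(x')}\leq\max\{\dist(x,X),\abs{x-x'},\dist(x',X)\}=\abs{x-x'}.\]

\item[Case 2: $\abs{x-x'}<\dist(x,X)$.] Then $\abs{x-a}=\abs{x'-a}>0$ for every $a\in X$, and in particular for every $c_i$. So $x$ and $x'$ lie outside $X$ and have the same $c$, $R$ and $\theta$. Let $u,u'\in U$ be their multipliers. If $u=u'$, then
\[\abs{\rho(x)-\rho(x')}=\abs{u}\abs{x-x'}\leq\abs{x-x'}.\]
If $u\neq u'$, then $\theta\neq0$ and $\acm(x-c)\neq\acm(x'-c)$, whereas $\rho(x)-c$ and $\rho(x')-c$ both have angular component $\theta$. All four elements have norm $R$, so \eqref{eq_ac} gives
\[\abs{\rho(x)-\rho(x')}\leq q^{-m}R<\abs{x-x'}.\]
\end{description}
Hence $\rho$ is $1$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
If $X$ is empty, take $\tilde f=0$. Otherwise, the closure $\overline X$ is nonempty and definable. Since $K^s$ is complete, each $f_y$ extends uniquely to a $\lambda$-Lipschitz function $\bar f_y$ on $\overline X$. The function $(x,y)\mapsto\bar f_y(x)$ is definable, because $\bar f_y(x)=z$ is equivalent to
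\[\forall\varepsilon\in K^\times\ \exists a\in X:\quad\abs{a-x}\leq\abs{\varepsilon}\ \text{ and }\ \abs{f(a,y)-z}\leq\abs{\varepsilon}.\]
Let $\rho:K\to\overline X$ be given by Theorem \ref{thm_retraction}. Then $\tilde f(x,y)=\bar f_y(\rho(x))$ is definable, extends $f$, and is $\lambda$-Lipschitz in the first variable.
\end{proof}

\begin{remark}\label{remark_families}
The same formula works when the domain varies with $y$, that is, when $X\times Y$ is replaced by any definable set $S\subset K\times Y$. Here we use two more standard facts. Firstly, Theorem \ref{thm_qe} holds in every elementary extension of $K$ (see \cite{mac,pr} and \cite[Theorem B]{dhm}). Secondly, every definable family of nonempty sets has a definable choice function (see \cite{vdd} and \cite[3.6]{dvdd}).

Put $\tilde f_y=0$ when the fiber $S_y$ is empty, and discard these $y$. By the first fact and logical compactness, finitely many quantifier-free semi-algebraic formulas, with varying parameters, describe all the closures $\overline{S_y}$. So the number of polynomials, their degrees and the exponents $n$ in the proof of Lemma \ref{lemma_points} are bounded, and one pair $(k,m)$ serves for all $y$. The tuples $(c_1,\ldots,c_k)$ in $\overline{S_y}$ that satisfy \eqref{eq_points} for $\overline{S_y}$ thus form a definable family of nonempty sets. By the second fact we can choose the $c_i$ as definable functions of $y$. With the same order and the same $U$ for all $y$, the definition of the retraction $\rho_y:K\to\overline{S_y}$ is then first-order in $(x,y)$, and $\tilde f(x,y)=\bar f_y(\rho_y(x))$ is the required extension.
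\end{remark}

\begin{remark}
The proof of Theorem \ref{thm_main} uses no structure theorem for $f$ or $Y$. It is valid in any expansion of the field $K$, provided that $\overline X$ is semi-algebraic. In particular, Theorem \ref{thm_main} holds in every $P$-minimal structure on $K$ in the sense of \cite{hm}. This was asked in \cite[Remark 16]{kuijpers}, and it can also be deduced from the retraction theorem of \cite{cm}. The argument of Remark \ref{remark_families} applies to every $P$-minimal structure on $K$ with definable choice functions. Our proof is specific to one variable, and does not recover the results of \cite{cm} in several variables.
\end{remark}

\begin{thebibliography}{99}

\bibitem{af} M.~Aschenbrenner and A.~Fischer. Definable versions of theorems by Kirszbraun and Helly. \emph{Proc. Lond. Math. Soc. (3)}, 102:468--502, 2011.

\bibitem{bhaskaran} R.~Bhaskaran. The structure of ideals in the Banach algebra of Lipschitz functions over valued fields. \emph{Compositio Math.}, 48:25--34, 1983.

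\bibitem{bdhm} N.~Brodskiy, J.~Dydak, J.~Higes and A.~Mitra. Dimension zero at all scales. \emph{Topology Appl.}, 154:2729--2740, 2007.

\bibitem{cluckers} R.~Cluckers. Analytic $p$-adic cell decomposition and integrals. \emph{Trans. Amer. Math. Soc.}, 356:1489--1499, 2004.

\bibitem{chrv} R.~Cluckers, I.~Halupczok, S.~Rideau-Kikuchi and F.~Vermeulen. Hensel minimality II: Mixed characteristic and a diophantine application. \emph{Forum Math. Sigma}, 11:e89, 2023.

\bibitem{cm} R.~Cluckers and F.~Martin. A definable $p$-adic analogue of Kirszbraun's theorem on extensions of Lipschitz maps. \emph{J. Inst. Math. Jussieu}, 17:39--57, 2018. Numbering as in arXiv:1502.03036.

\bibitem{dvdd} J.~Denef and L.~van den Dries. $p$-adic and real subanalytic sets. \emph{Ann. of Math. (2)}, 128:79--138, 1988.

\bibitem{vdd} L.~van den Dries. Algebraic theories with definable Skolem functions. \emph{J. Symbolic Logic}, 49:625--629, 1984.

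\bibitem{dhm} L.~van den Dries, D.~Haskell and D.~Macpherson. One-dimensional $p$-adic subanalytic sets. \emph{J. London Math. Soc. (2)}, 59:1--20, 1999.

\bibitem{hm} D.~Haskell and D.~Macpherson. A version of o-minimality for the $p$-adics. \emph{J. Symbolic Logic}, 62:1075--1092, 1997.

\bibitem{kirszbraun} M.~D. Kirszbraun. \"Uber die zusammenziehende und Lipschitzsche Transformationen. \emph{Fund. Math.}, 22:77--108, 1934.

\bibitem{kuijpers} T.~Kuijpers. Lipschitz extensions of definable $p$-adic functions. \emph{Math. Log. Q.}, 61:151--158, 2015. Numbering as in arXiv:1402.3465.

\bibitem{mac} A.~Macintyre. On definable subsets of $p$-adic fields. \emph{J. Symbolic Logic}, 41:605--610, 1976.

\bibitem{nowak} K.~J. Nowak. Extension of Lipschitz maps definable in Hensel minimal structures. arXiv:2204.05900, 2022.

\bibitem{pr} A.~Prestel and P.~Roquette. \emph{Formally $p$-adic fields}. Lecture Notes in Mathematics 1050. Springer, 1984.

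\end{thebibliography}
\end{document}
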